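# Classical measuring devices beyond the Ehrenfest time: the correspondence principle for a particle coupled to a quantum field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measuring device should obey classical mechanics for as long as it operates. The Schrödinger equation guarantees this only up to the Ehrenfest time, of order $|\ln\varepsilon|$. Decoherence is expected to lift the restriction, and this is known when the environment is replaced by a Lindblad generator. We prove it for the closed system, at zero temperature and without a Markov approximation. A particle in any potential with bounded second and third derivatives is coupled linearly to a bosonic field in its vacuum. If the field can exert a force of short duration, then particle and field have classical statistics, in total variation, up to times polynomial in $1/\varepsilon$. For sub-Ohmic fields with coupling constant $\mathfrak g$, the error at time $T$ is $O(\mathfrak g^{-3}\sqrt\varepsilon\,T)$, and the threshold $\mathfrak g\sim\varepsilon^{1/6}$ is sharp. Consequently, every such device that measures an observable classically also measures it quantum mechanically, with the Born and collapse rules, whatever the spectrum of the observable.

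## 1. Introduction

Bohr asked that measuring devices be described by classical mechanics. Since devices are quantum systems, this has to be proved, on the time scale on which they work. In this introduction we explain why that time scale is the difficulty, describe the model, and state the results.

### 1.1. The Ehrenfest barrier

Falconi, Fermanian Kammerer and Gautier [FFG] derive the Born and collapse rules for a two-level system from the correspondence principle. Their probe is a coherent state with semiclassical parameter $\varepsilon$. They follow it for a time of order $|\ln\varepsilon|$, after which their estimates fail.

This limit matters for measurements. An instability magnifies a displacement of size $\sqrt\varepsilon$ to macroscopic size in a time of order $|\ln\varepsilon|$. A device that amplifies a signal at the quantum scale therefore operates at or beyond the Ehrenfest time.

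It is suggested in [FFG, Remark 1.5] that an environment may extend the time scale, and continuous spectra are left open there. The authors also point out that no rigorous decoherence scheme is available in which the total evolution is unitary. This leads to the following question.

**Question 1.** Does a nonlinear probe, coupled to a quantum field, behave classically far beyond the Ehrenfest time under the exact unitary evolution?

### 1.2. Choice of the closed system

The probe $\mathcal P$ has position $x\in\mathbb R^d$ and momentum $p=-i\varepsilon\nabla$. The environment $\mathcal E$ is a bosonic field with separable one-particle space $\mathfrak h$, dispersion $\omega\ge0$, Fock space $\mathcal F(\mathfrak h)$ and vacuum $\Omega$. Inner products are antilinear on the left, and $f\cdot f'=\operatorname{Re}\langle f,f'\rangle$. As in [FFG], the fields are $\phi(f)=(a_\varepsilon^*(f)+a_\varepsilon(f))/\sqrt2$, so that $[\phi(f),\phi(f')]=i\varepsilon\operatorname{Im}\langle f,f'\rangle$.

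Given $g_1,\dots,g_d\in\mathfrak h$, with $\|g\|^2=\sum_a\|g_a\|^2$, the Hamiltonian is
$$\tfrac12|p|^2+V(t,x)+\sum_{a}x_a\,\phi(g_a)+\mathrm d\Gamma_\varepsilon(\omega).$$
This is the model of [FKM, CL]. We fix a time $T$ and assume:

**(V)** $V(t,\cdot)$ is real and $C^3$. As multilinear forms, $\|\nabla^2V\|\le M_2$ and $\|\nabla^3V\|\le M_3$, with $M_3>0$. The map $t\mapsto\langle x\rangle^{-2}V(t,\cdot)\in L^\infty$ is piecewise continuous on $[0,T]$.

The potential may be autonomous or driven, and its flow may be chaotic. In the interaction representation of the field,
$$i\varepsilon\partial_t\Psi_t=H(t)\Psi_t,\qquad H(t)=\tfrac12|p|^2+V(t,x)+\sum_ax_a\phi(g_a(t)),\qquad g_a(t)=e^{it\omega}g_a. \tag{1.1}$$
Unless stated otherwise,
$$\Psi_0=\psi_0\otimes\Omega,\qquad \psi_0(x)=(\pi\varepsilon)^{-d/4}e^{-|x-x_0|^2/2\varepsilon+ip_0\cdot x/\varepsilon}.$$

### 1.3. Choice of the classical model

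Let $\mathfrak k\subset\mathfrak h$ be a complex subspace of dimension $n<\infty$. For $z\in\mathfrak k$, let $|z\rangle\in\mathcal F(\mathfrak k)$ be the Weyl translate of the vacuum with $\langle z|\phi(f)|z\rangle=f\cdot z$. Put
$$\Gamma_t^{\mathfrak k}(z)=(2\pi\varepsilon)^{-n}\,\big\langle z\big|\operatorname{tr}_{\mathcal F(\mathfrak k^\perp)}\big(|\Psi_t\rangle\langle\Psi_t|\big)\big|z\big\rangle .$$
This is the density of a state-valued measure. Its trace is the Husimi density of the modes in $\mathfrak k$, which is the law of their heterodyne detection. After normalisation, it is the state of $\mathcal P$ given the outcome $z$.

Beyond the Ehrenfest time no single trajectory can describe $\Psi_t$. We compare instead with Hamilton's equations for particle and field, with initial data distributed according to the Wigner function of $\Psi_0$.

Let $(x(0),\dot x(0))$ be Gaussian with mean $(x_0,p_0)$ and covariance $\frac\varepsilon2\mathrm{Id}$. Let $\mathsf w,\mathsf w'$ be centred Gaussian real-linear processes on $\mathfrak h$, each with covariance $\frac\varepsilon2f\cdot f'$. All three are independent. Eliminating the field gives
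$$\ddot x(t)+\nabla V(t,x(t))+\int_0^tK(t-s)x(s)\,ds=\xi(t), \tag{1.2}$$
where $K_{ab}(t)=\operatorname{Im}\langle g_a(t),g_b\rangle$ and $\xi_a(t)=-\mathsf w(g_a(t))$. This is the quasiclassical Langevin equation [Sc]. The detected field $z(t)\in\mathfrak k$ is given by
$$f\cdot z(t)=\mathsf w(f)+\mathsf w'(f)+\sum_a\int_0^t\operatorname{Im}\langle f,g_a(s)\rangle\,x_a(s)\,ds,\qquad f\in\mathfrak k. \tag{1.3}$$
The term $\mathsf w'$ is the detection noise that turns a Wigner function into a Husimi function.

### 1.4. Short pulses

Put $\kappa=\int_0^T\|K(s)\|\,ds$. Our hypothesis on the field is the following.

**(P)** There are a time $\tau\in(0,1]$ with $\tau^2(M_2+\kappa)\le1/36$, a continuous probability density $\chi$ supported in $[0,\tau]$, and vectors $v_{j,a}\in\mathfrak h$ for $1\le j\le T/\tau$ and $1\le a\le d$, such that $\|v_{j,a}\|\le\Lambda$ and
$$\operatorname{Im}\langle v_{j,a},g_b(t)\rangle=\delta_{ab}\,\chi_j(t)\quad\text{on }[0,T],\qquad \chi_j(t):=\chi(t-(j-1)\tau).$$

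In words, the classical free wave $-iv_{j,a}$ pushes the coordinate $x_a$ during the $j$-th time window and at no other time in $[0,T]$. The hypothesis holds for a wide class of spectral densities.

**Proposition 1.1.** *Suppose that $\langle g_a,e^{it\omega}g_b\rangle=\delta_{ab}\int_0^\infty e^{it\nu}J(\nu)\,d\nu$, that $K\in L^1(\mathbb R_+)$, and that*
$$J(\nu)\ge c\,\nu^\alpha e^{-\nu^\gamma}|\hat\rho(\nu)|^2 .$$
*Here $c,\alpha>0$, $0<\gamma<1$, and $\rho$ is a probability measure on $[0,\ell]$, with $\rho=\delta_0$ and $\ell=0$ allowed. Let $\tau\in(\ell,1]$ satisfy $\tau^2(M_2+\|K\|_{L^1})\le1/36$. Then (P) holds for all $T\ge1$, with $\Lambda^2\le CL_\alpha(T)$, where*
$$L_\alpha(T)=1\ \ (\alpha<1),\qquad L_1(T)=\ln(2+T),\qquad L_\alpha(T)=T^{\alpha-1}\ \ (\alpha>1).$$
*For $\alpha<1$, (P) also holds with $T=\infty$.*

### 1.5. Main result

We write $\operatorname{Op}$ for Weyl quantization on $L^2(\mathbb R^d)$, and set
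$$\sigma=30\sqrt\varepsilon\,\big(\sqrt d\,(1+\Lambda)+\|g\|\big),\qquad \delta=M_3\,\sigma^3\,T/\varepsilon .$$

**Theorem 1.2** (Correspondence beyond the Ehrenfest time). *Assume (V) and (P).*

(i) *Let $\mathfrak k$ be finite dimensional, let $F$ be bounded and continuous on $\mathbb R^{2d}\times\mathfrak k$, and put $F_z=F(\cdot,\cdot,z)$. Then*
$$\Big|\int_{\mathfrak k}\operatorname{tr}\big(\operatorname{Op}(F_z)\Gamma_T^{\mathfrak k}(z)\big)dz-\mathbb E\,F\big(x(T),\dot x(T),z(T)\big)\Big|\le2\delta\Big(\|F\|_\infty+\sup_z\|\operatorname{Op}(F_z)\|\Big). \tag{1.4}$$
*In particular, the quantum and classical laws of $(x,z)$ differ by at most $2\delta$ on every Borel set.*

(ii) *There are a finite-dimensional $\mathfrak k$ and unnormalised Gaussian wave packets $(\psi_z)_{z\in\mathfrak k}$ such that*
$$\int_{\mathfrak k}\big\|\Gamma_T^{\mathfrak k}(z)-|\psi_z\rangle\langle\psi_z|\big\|_1\,dz\le2\delta .$$
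*Each $\psi_z$ has standard deviation at most $\sigma$ in position and at most $3\sigma/\tau$ in momentum.*

Take a field as in Proposition 1.1 and multiply $g$ by a coupling constant $\mathfrak g\in(0,1]$. The pulses are then divided by $\mathfrak g$, so
$$\delta\le C\,\mathfrak g^{-3}\sqrt\varepsilon\;T\,L_\alpha(T)^{3/2}. \tag{1.5}$$
At fixed coupling this answers Question 1 on the following time scales:

- $T\ll\varepsilon^{-1/2}$ if $\alpha<1$;
- $T\ll\varepsilon^{-1/2}|\ln\varepsilon|^{-3/2}$ if $\alpha=1$;
- $T\ll\varepsilon^{-1/(3\alpha-1)}$ if $\alpha>1$.

The coupling may also vanish with $\varepsilon$. For every $\alpha$, polynomial times are reached if $\mathfrak g\ge\varepsilon^{\theta}$ with $\theta<1/6$. This exponent is optimal.

**Theorem 1.3** (Sharpness of the threshold). *Let $d=1$ and $x_0=p_0=0$. Let the coupling function be $\mathfrak g g$, with $g\in\mathfrak h$ fixed and $\mathfrak g=o(\varepsilon^{1/6})$. Put $T=\frac13|\ln\varepsilon|+\frac\pi2$. There are potentials satisfying (V) with $M_2=2$, $M_3=1$, and symbols $F(x,p)$ with $\|F\|_\infty=\|\operatorname{Op}(F)\|=1$, for which the left side of (1.4) has a positive limit as $\varepsilon\to0$.*

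We now add the measured system $\mathcal S$. Let $\mathcal O$ be any self-adjoint operator on a separable Hilbert space, with spectral measure $\mathrm O$. Let the potentials $V_\lambda$, $\lambda\in\mathbb R$, satisfy (V) with common constants. Assume that $\lambda\mapsto\langle x\rangle^{-2}V_\lambda$ is continuous in the uniform norm.

Let $\boldsymbol U$ be the evolution (1.1) up to time $T$ on $\mathcal S+\mathcal P+\mathcal E$, with the potential $V_{\mathcal O}$. The pointer is $(x,z)$. For a Borel set $A\subset\mathbb R^d\times\mathfrak k$ and a density matrix $\varrho$ on $\mathcal S$, put
$$\mathrm Z(A)=\int1_A(x,z)\,|z\rangle\langle z|\,\frac{dz}{(2\pi\varepsilon)^n},\qquad \mathfrak I(A)\varrho=\operatorname{tr}_{\mathcal P+\mathcal E}\big[\mathrm Z(A)\,\boldsymbol U(\varrho\otimes|\Psi_0\rangle\langle\Psi_0|)\boldsymbol U^*\big].$$
Let $\varrho'=\mathfrak I(\mathbb R^d\times\mathfrak k)\varrho$ be the final state of $\mathcal S$. Let $\mathbb P_\lambda$ be the classical law of $(x(T),z(T))$ for the potential $V_\lambda$.

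**Corollary 1.4** (Born and collapse rules). *Assume (P). For all $\varrho$ and $A$,*
$$\Big|\operatorname{tr}\mathfrak I(A)\varrho-\int\mathbb P_\lambda(A)\operatorname{tr}\big(\varrho\,d\mathrm O(\lambda)\big)\Big|\le2\delta .$$
*Let $(\Delta_j)$ and $(A_j)$ be countable Borel partitions of $\mathbb R$ and of $\mathbb R^d\times\mathfrak k$. Let*
$$p_{\rm err}=\sum_j\int_{\Delta_j}\mathbb P_\lambda(A_j^c)\operatorname{tr}\big(\varrho\,d\mathrm O(\lambda)\big)$$
*be the error probability of the classical device. Then*
$$\sum_j\big\|\mathfrak I(A_j)\varrho-\mathrm O(\Delta_j)\varrho'\mathrm O(\Delta_j)\big\|_1\le3\sqrt{p_{\rm err}+2\delta}. \tag{1.6}$$
*If $\Delta_j$ contains a single point of the spectrum, then $\mathrm O(\Delta_j)\varrho'\mathrm O(\Delta_j)=\mathrm O(\Delta_j)\varrho\,\mathrm O(\Delta_j)$.*

Thus a device of this kind can be designed by classical mechanics alone, even if it is unstable or chaotic. Localisation by the field also persists for infinite times and for general initial states.

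**Proposition 1.5** (Permanent localisation). *Assume (V) on every bounded interval, with the same $M_2$, and (P) with $T=\infty$. Let $\mathfrak k_t$ be the span of the $v_{j,a}$ with $j\le t/\tau$. There are functions $\hat x_t:\mathfrak k_t\to\mathbb R^d$ such that, for every normalised $\psi\in D(|x|)\cap D(|p|)$ and $\Psi_0=\psi\otimes\Omega$,*
$$\limsup_{t\to\infty}\int\operatorname{tr}\big(|x-\hat x_t(z)|^2\,\Gamma_t^{\mathfrak k_t}(z)\big)\,dz\le\sigma^2 .$$

**Remark 1.6.**

(i) The bounds do not depend on $x_0$, $p_0$, $\mathfrak k$, or the linear part of $V$. An incoming coherent wave $u\in\mathfrak h$ only adds $\sum_ax_a\,g_a(t)\cdot u$ to $V$ and translates $z$. So laser states, and mixtures of coherent states of $\mathcal P+\mathcal E$, are covered.

(ii) By (1.3), $v_{j,a}\cdot z(T)$ equals $\int\chi_jx_a$ up to a noise of size $\sqrt\varepsilon\Lambda$. Hence (1.4) controls the law of the whole recorded track.

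(iii) The coupling must be linear in $x$. Hypothesis (P) fails for the cutoff $J=\nu^\alpha e^{-\nu}$, for which all forces are analytic in time. We do not claim that the time scale $\varepsilon^{-1/2}$ is optimal. As in [FFG], the results concern statistics and conditional states, and do not select an individual outcome.

*Closed systems.* Propagation of coherent states [Hep, CR] gives errors of the form $\sqrt\varepsilon\,e^{Ct}$ for general potentials. The finite-time estimate of [FFG] is of this form. We know of no earlier polynomial-time correspondence for a general nonlinear system with a Hamiltonian environment.

*Markovian decoherence.* Zurek and Paz [ZP] argued that decoherence restores the correspondence in chaotic systems. Hernández, Ranard and Riedel [HRR1, HRR2] proved this for Lindblad equations with diffusion constant $D\le\varepsilon$, with error $O(t\varepsilon^2D^{-3/2})$. They showed in [HRR3] that the threshold $D\sim\varepsilon^{4/3}$ is sharp. Galkowski and Zworski [GZ], Li [Li] and Smith [Sm] treat other norms and subelliptic diffusion.

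These works concern semigroups driven by white noise. Equation (1.2) has memory, and vacuum noise has no white component. Still, for $\alpha<1$, the bound (1.5) matches that of [HRR1] under $D=\mathfrak g^2\varepsilon$, and it also covers the environment. We take from [HRR1] the idea of comparing both dynamics with locally harmonic Gaussians, which goes back to Heller [Hel]. The example in §5 adapts the construction of [HRR3].

*Continuous observation.* The idea that monitoring keeps a wave packet narrow is developed in [BHJ], and nondemolition records are the basis of Belavkin's filtering theory [Be]. Diósi [Di] observed that retarded functionals of $x$ can be monitored in non-Markovian models. In our proof no observation takes place before time $T$: hypothesis (P) produces exact nondemolition variables inside the closed system. Their accuracy follows from an observability estimate, in the spirit of Kalman filtering.

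### 1.6. Organisation of the paper

In §2 we construct the pulses and represent the record kept by the field as a set of position variables. In §3 we prove Theorem 1.2. Corollary 1.4 and Proposition 1.5 are proved in §4, and Theorem 1.3 in §5.

## 2. Recording a trajectory in the field

### 2.1. Fields that admit short pulses

*Proof of Proposition 1.1.* Write $\hat\theta(\nu)=\int\theta(t)e^{-i\nu t}dt$, and fix $\gamma'\in(\gamma,1)$. We use compactly supported Gevrey functions whose Fourier transforms are $O(e^{-|\nu|^{\gamma'}})$.

Choose such a probability density $\chi^0$ supported in $[0,\tau-\ell]$, and put $\chi=\rho*\chi^0$. Let $m\ge0$ be the least integer with $2m>\alpha-1$. Choose real Gevrey functions $b_0,\dots,b_{m-1}$ supported in $[-2,-1]$ with $\int t^lb_k=\delta_{kl}$ for $l<m$. Polynomial multiples of one bump function will do. With $\chi_j^0=\chi^0(\cdot-(j-1)\tau)$, put
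$$\theta^0=\chi_j^0-\sum_{k<m}c_k\,T^{-1}b_k(\cdot/T),\qquad c_k=T^{-k}\int t^k\chi^0_j\in[0,1],\qquad \theta=\rho*\theta^0 .$$
Then $\theta=\chi_j$ on $[0,T]$.

The function $\theta^0$ is supported in $[-2T,T]$, is bounded in $L^1$, and has vanishing moments of order less than $m$. Hence $|\hat\theta^0(\nu)|\le C\min(1,T\nu)^m$ for $\nu>0$. Also $|\hat\theta^0(\nu)|\le Ce^{-\nu^{\gamma'}}$ for $\nu\ge1$.

Define $v_{j,a}=u(\omega)g_a$, where $\bar u=i\hat\theta/(\pi J)$ on $\{J>0\}$ and $u=0$ elsewhere. Note that $\hat\theta(\nu)=0$ whenever $\nu>0$ and $J(\nu)=0$. Therefore
$$\operatorname{Im}\langle v_{j,a},g_b(t)\rangle=\frac{\delta_{ab}}\pi\operatorname{Re}\int_0^\infty\hat\theta(\nu)e^{it\nu}d\nu=\delta_{ab}\,\theta(t),$$
and
$$\|v_{j,a}\|^2\le C\int_0^\infty|\hat\theta^0|^2\nu^{-\alpha}e^{\nu^\gamma}d\nu\le CL_\alpha(T).$$
If $\alpha<1$, then $m=0$ and the construction does not depend on $T$. ∎

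Here are three examples.

- The densities $J=\nu^\alpha e^{-\nu^\gamma}$, and $J=\nu^\alpha(1+\nu^2)^{-k}$ with $2k>\alpha+1$, qualify with $\rho=\delta_0$.
- The field of [FFG] has $\omega=-\Delta$ on $\mathbb R^3$ and $g$ in Schwartz space; take one copy for each coordinate. Then $K(t)=O(t^{-3/2})$. It qualifies with $\alpha=1/2$ if $|\hat g(k)|\ge ce^{-|k|^\beta}$ for some $\beta<2$.
- A smooth, nonnegative, radial charge of diameter $\ell$ in dipole interaction with the scalar wave field on $\mathbb R^3$ has $J=c\,\nu^3|\hat\rho|^2$. Here $\rho$ is a one-dimensional marginal of the charge, and $K$ has compact support. It qualifies with $\alpha=3$ if $\ell<1$ and $\ell^2(M_2+\|K\|_{L^1})<1/36$.

### 2.2. Reduction to finitely many modes

We use the following result [AB, Corollary C.4]. Let $S\ge1$ be self-adjoint. Let $H(t)$ be self-adjoint operators that depend continuously on $t$ as bounded forms on $D(S^{1/2})$, and satisfy $\pm i[H(t),S]\le CS$ as forms. Then there is a unique unitary propagator, and $\|S^{1/2}U(t,s)S^{-1/2}\|\le e^{C'|t-s|}$.

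For (1.1), take $S=1+|x|^2+|p|^2+\mathrm d\Gamma_\varepsilon(1)$. The commutator bound follows from $|\nabla V|\le C\langle x\rangle$, and self-adjointness follows from Nelson's commutator theorem. The same argument applies to the other Hamiltonians below. Its constants depend on $\varepsilon$ and $T$, but do not enter our final bounds.

Let $\Pi$ run through an increasing sequence of finite-rank projections converging strongly to $1$, whose ranges contain all the $v_{j,a}$. The *truncated model* is obtained by replacing $g_a(t)$ with $\Pi g_a(t)$. This leaves the identity in (P) unchanged. The memory kernel becomes $K_\Pi(t,s)_{ab}=\operatorname{Im}\langle\Pi g_a(t),\Pi g_b(s)\rangle$. Put $\kappa_\Pi=\sup_{t\le T}\int_0^t\|K_\Pi(t,s)\|ds$.

**Lemma 2.1.** *As $\Pi\to1$, we have $\kappa_\Pi\to\kappa$ and $\Psi_T^\Pi\to\Psi_T$ in norm. The classical variables $x(T)$, $\dot x(T)$ and $f\cdot z(T)$ converge in mean square.*

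*Proof.* By compactness, $\sup_{t\le T}\|(1-\Pi)g(t)\|\to0$. So the kernels converge uniformly, and the forces $\xi$ converge uniformly in mean square. Gronwall's lemma gives the classical statement.

In $\Psi_t^\Pi$ the discarded modes are in their vacuum. Duhamel's formula therefore gives
$$\|\Psi_T-\Psi_T^\Pi\|\le\varepsilon^{-1/2}\int_0^T\|(1-\Pi)g(t)\|\,\big\||x|\Psi_t^\Pi\big\|\,dt .$$
The last norm is bounded uniformly in $\Pi$. ∎

Until §3.4 we work in a truncated model. We put $\mathfrak k=\operatorname{Ran}\Pi$ and write $g_a(t)$ for $\Pi g_a(t)$. Since $15/36<1/2$, we may assume
$$15\tau^2(M_2+\kappa_\Pi)\le\tfrac12 . \tag{2.1}$$

### 2.3. The record as a position variable

The Bargmann transform $(\mathcal B\Phi)(z)=(2\pi\varepsilon)^{-n/2}\langle z|\Phi\rangle$ is an isometry from $\mathcal F(\mathfrak k)$ into $L^2(\mathfrak k)$. It satisfies $\mathcal B\Omega=(2\pi\varepsilon)^{-n/2}e^{-|z|^2/4\varepsilon}$ and
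$$\mathcal B\phi(f)=\varphi(f)\mathcal B,\qquad \varphi(f)=\tfrac12f\cdot z-(if)\cdot\zeta,\qquad \zeta=-i\varepsilon\nabla_z .$$
We identify $\Psi_t$ with $\mathcal B\Psi_t\in L^2(\mathbb R^d\times\mathfrak k)$. Then $\Gamma_t^{\mathfrak k}(z)=|\Psi_t(\cdot,z)\rangle\langle\Psi_t(\cdot,z)|$, and $\Psi_t$ evolves under the Weyl quantization of
$$h=\tfrac12|p|^2+V(t,x)+\sum_ax_a\,\varphi(g_a(t)).$$

The $v_{j,a}$ are linearly independent over $\mathbb R$, because the $\chi_j$ are. So the *readings*
$$y_j=(v_{j,a}\cdot z)_{1\le a\le d}\in\mathbb R^d$$
can be completed to real linear coordinates on $\mathfrak k$. We absorb the constant Jacobian in the normalisation, and call $\eta_j$ the momentum dual to $y_j$.

**Lemma 2.2.** (a) *Give $(x,p,z,\zeta)$ the Wigner distribution of $\Psi_0$, and evolve it by the Hamiltonian flow of $h$. Then $(x,z)$ solves the truncated equations (1.2)–(1.3).*

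(b) *The function $h$ depends on $\eta_j$ only through the term $\chi_j(t)\,x\cdot\eta_j$.*

*Proof.* (a) Put $\varphi'(f)=\frac12f\cdot z+(if)\cdot\zeta$. Then $f\cdot z=\varphi(f)+\varphi'(f)$, and
$$\{\varphi(f),\varphi(f')\}=\operatorname{Im}\langle f,f'\rangle,\qquad\{\varphi'(f),\varphi(f')\}=0 .$$
Initially $z$ and $\zeta$ are independent, with covariances $\varepsilon$ and $\varepsilon/4$. Hence $\varphi$ and $\varphi'$ have the joint law of $\mathsf w$ and $\mathsf w'$.

Along the flow $\varphi'$ is constant, and $\frac d{dt}\varphi(f)=\sum_ax_a\operatorname{Im}\langle f,g_a(t)\rangle$. This gives (1.3). Substituting in $\dot p_a=-\partial_aV-\varphi(g_a(t))$ gives (1.2).

(b) The coefficient of $\eta_{j,b}$ in $\varphi(g_a(t))$ is $-v_{j,b}\cdot(ig_a(t))=\operatorname{Im}\langle v_{j,b},g_a(t)\rangle=\delta_{ab}\chi_j(t)$. ∎

Let $I_m=[m\tau,(m+1)\tau)\cap[0,T]$. For $t\in I_m$, the *record* $r=(y_1,\dots,y_m)$ is conserved by both dynamics, and $\eta_1,\dots,\eta_m$ do not occur in $h$.

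Denote the remaining positions by $\mathbf x$ and their momenta by $\mathbf p$. They include $x$ and $p$. On $I_m$, the function $h$ is a Hamiltonian $h_r(t,\mathbf x,\mathbf p)$ with parameter $r$. The quantum propagator is the direct integral over $r$ of the propagators of the $h_r$.

### 2.4. Schedule of the proof

For each value of the record we replace $V$ by a quadratic polynomial. This defines an approximate wave function whose slices at fixed $r$ are Gaussian (§3.1). The slices stay narrow for all times (§3.2). The approximation is therefore close to the quantum solution, and its Wigner function is close to the classical one (§3.3). Both comparisons are made in norms preserved by the exact dynamics, so no Gronwall factor appears.

## 3. Propagation of Gaussian branches

### 3.1. Construction of the branches

By a Gaussian we mean a square-integrable exponential of a complex quadratic polynomial. We use three standard facts [CR].

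**(G1)** The Wigner function of a normalised Gaussian is a Gaussian probability density. If $\mathbf x$ has covariance $\mathsf C$, then the conditional covariance of $\mathbf p$ given $\mathbf x$ is $\frac{\varepsilon^2}4\mathsf C^{-1}$.

**(G2)** Fixing some position coordinates in a Gaussian gives a Gaussian in the others. Its Wigner function is obtained by integrating out the momenta dual to the fixed coordinates.

**(G3)** Real Hamiltonians of degree at most two preserve Gaussians, and transport Wigner functions by their classical flow.

We define $\widetilde\Psi_t$ inductively, starting from $\widetilde\Psi_0=\Psi_0$. Suppose that $\widetilde\Psi_{m\tau}(r,\cdot)$ is Gaussian for every $r$. Follow the classical trajectory of $h_r$ that starts at its mean position and momentum. Let $q(t,r)$ be the $x$-component of this trajectory.

Let $\widetilde V(t,x,r)$ be the second-order Taylor polynomial of $V(t,\cdot)$ at $q(t,r)$. Let $\tilde h_r$ be $h_r$ with $V$ replaced by $\widetilde V$. On $I_m$, evolve $\widetilde\Psi_t(r,\cdot)$ with $\tilde h_r$.

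The two Hamiltonians have the same gradient along the chosen trajectory. Hence $q(t,r)$ is the mean of $x$ in $\widetilde\Psi_t(r,\cdot)$.

At time $(m+1)\tau$ we leave the wave function unchanged, and regard $y_{m+1}$ as part of the record. By (G2) the new slices are Gaussian, and the induction continues. All coefficients are continuous in $r$, and $\|\widetilde\Psi_t\|=1$.

The remainder $R=V-\widetilde V$ satisfies
$$|R|\le\tfrac16M_3|x-q|^3,\qquad|\nabla R|\le\tfrac12M_3|x-q|^2. \tag{3.1}$$

### 3.2. The branches stay narrow

The position can be recovered from the last two readings and the acceleration.

**Lemma 3.1.** *For $s\in I_j$ with $j\ge2$, there are $\vartheta\in[0,2]$ and a bounded function $G(s,\cdot)$ supported in $[(j-2)\tau,s]$, with $\int|G(s,u)|\,du\le15\tau^2$, such that*
$$e(s)=(1+\vartheta)\int\chi_je-\vartheta\int\chi_{j-1}e+\int G(s,u)\,\ddot e(u)\,du$$
*for every Hilbert-space-valued function $e$ with bounded second derivative.*

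*Proof.* Let $t_j$ be the barycentre of $\chi_j$, and put $\vartheta=(s-t_j)/\tau$. The first two terms reproduce affine functions exactly. Insert Taylor's formula
$$e(u')=e(s)+(u'-s)\dot e(s)+\int_{u'}^s(u-u')\ddot e(u)\,du .$$
On the supports of $\chi_j$ and $\chi_{j-1}$ we have $s-u'\le2\tau$ and $s-u'\le3\tau$ respectively. Hence $\int|G|\le3\cdot2\tau^2+2\cdot\frac92\tau^2=15\tau^2$. ∎

**Proposition 3.2.** *For every $t\in I_m$ and every $r$, the normalised Gaussian $\widetilde\Psi_t(r,\cdot)$ satisfies*
$$\operatorname{tr}\operatorname{Cov}(x)\le\sigma^2,\qquad\operatorname{tr}\operatorname{Cov}(p)\le9\sigma^2/\tau^2 .$$

*Proof.* Fix $t$ and $r=(r_1,\dots,r_m)$. Define a quadratic potential, which does not depend on $z$, by
$$V^r(s,x)=\widetilde V(s,x,r_1,\dots,r_l)\quad\text{for } s\in I_l,\ l\le m .$$
Its Hessian $B(s)$ satisfies $\|B(s)\|\le M_2$.

Let $\Psi^r_s$ be the solution on $\mathbb R^d\times\mathfrak k$ with potential $V^r$ and initial datum $\Psi_0$. It is Gaussian. For $s\in I_l$, its slice at $(r_1,\dots,r_l)$ solves the same equation as the corresponding slice of $\widetilde\Psi_s$. By induction on $l$, the two slices coincide.

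By (G2), (G3) and Lemma 2.2, the covariances in question are conditional covariances in the classical model with potential $V^r$. The conditioning variables are
$$y_j(t)=y_j(0)+\int\chi_jx,\qquad j\le m .$$
This model is linear and Gaussian, so conditional covariances do not depend on the values of the conditioning variables.

For a random vector $Y$, put $Y^\perp=Y-\mathbb E[Y\,|\,y_1(t),\dots,y_m(t)]$, and let $\|Y\|$ be its mean-square norm. The map $Y\mapsto Y^\perp$ is a contraction that annihilates constants. The function $e(s)=x(s)^\perp$, $0\le s\le t$, satisfies
$$\ddot e(s)+B(s)e(s)+\int_0^sK_\Pi(s,u)e(u)\,du=\xi(s)^\perp,\qquad\int\chi_je=-y_j(0)^\perp\quad(j\le m).$$
The data obey
$$\|\xi(s)\|\le\sqrt\varepsilon\|g\|,\qquad\|y_j(0)\|\le\sqrt{d\varepsilon}\,\Lambda,\qquad\|e(0)\|,\ \|\dot e(0)\|\le\sqrt{d\varepsilon}.$$

Let $E_0=\sup_{s\le t}\|e(s)\|$ and $E_2=\sup_{s\le t}\|\ddot e(s)\|$. Both are finite. The equation and (2.1) give
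$$15\tau^2E_2\le\tfrac12E_0+15\sqrt\varepsilon\|g\| .$$
For $s<2\tau$, Taylor's formula gives $\|e(s)\|\le3\sqrt{d\varepsilon}+2\tau^2E_2$. For $s\ge2\tau$, Lemma 3.1 gives $\|e(s)\|\le5\sqrt{d\varepsilon}\,\Lambda+15\tau^2E_2$. Therefore
$$E_0\le5\sqrt{d\varepsilon}\,(1+\Lambda)+15\sqrt\varepsilon\|g\|+\tfrac12E_0 .$$
It follows that $E_0\le\sigma$ and $15\tau^2E_2\le\sigma$.

Finally, $\|\dot e(t)\|\le2E_0/\tau+\tau E_2$ if $t\ge\tau$, and $\|\dot e(t)\|\le\|\dot e(0)\|+\tau E_2$ otherwise. Both bounds are at most $3\sigma/\tau$. ∎

### 3.3. Quantum and classical accuracy

**Lemma 3.3.** $\|\Psi_T-\widetilde\Psi_T\|\le\frac23\delta$.

*Proof.* A centred Gaussian vector $Y$ satisfies $\mathbb E|Y|^6\le15(\mathbb E|Y|^2)^3$. By (3.1) and Proposition 3.2,
$$\|R\,\widetilde\Psi_t(r,\cdot)\|\le\tfrac{\sqrt{15}}6M_3\sigma^3\,\|\widetilde\Psi_t(r,\cdot)\| .$$
On $I_m$, apply Duhamel's formula in each slice, with the exact unitary propagator of $h_r$. Then take the $L^2$ norm in $r$. This gives
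$$\|\Psi_t-\widetilde\Psi_t\|\le\|\Psi_{m\tau}-\widetilde\Psi_{m\tau}\|+\tfrac23M_3\sigma^3(t-m\tau)/\varepsilon .$$
Summing over the intervals proves the lemma. ∎

For $t\in I_m$, let $W_t(r,\mathbf x,\mathbf p)$ be the Wigner function of $\widetilde\Psi_t(r,\cdot)$. It is a probability density in $(r,\mathbf x,\mathbf p)$. Let $\mu_t$ be the density of the same variables under the exact classical flow of Lemma 2.2.

**Lemma 3.4.** $\|\mu_T-W_T\|_{L^1}\le\delta$.

*Proof.* We have $\mu_0=W_0$. On $I_m$, the density $\mu_t$ is transported by the flow of $h_r$, because the momenta that have been integrated out do not occur in $h$. By (G3), $W_t$ is transported by the flow of $\tilde h_r$. Hence
$$\partial_tW_t+\{W_t,h_r\}=-\nabla R\cdot\nabla_pW_t .$$
The flow of $h_r$ preserves Lebesgue measure, so
$$\|\mu_t-W_t\|_{L^1}\le\|\mu_{m\tau}-W_{m\tau}\|_{L^1}+\int_{m\tau}^t\|\nabla R\cdot\nabla_pW_s\|_{L^1}\,ds .$$

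Take expectations under $W_s$. By (G1), conditionally on $(r,\mathbf x)$, the vector $\nabla_{\mathbf p}\ln W_s$ is a centred Gaussian with covariance $4\varepsilon^{-2}\mathsf C$. Its $p$-components correspond to the $x$-block of $\mathsf C$. Proposition 3.2 and (3.1) therefore give
$$\mathbb E\big[\,|\nabla_p\ln W_s|\ \big|\ r,\mathbf x\big]\le2\sigma/\varepsilon,\qquad\mathbb E|\nabla R|\le\tfrac12M_3\sigma^2 .$$
Since $\nabla R$ is a function of $(r,\mathbf x)$, we obtain $\|\nabla R\cdot\nabla_pW_s\|_{L^1}\le M_3\sigma^3/\varepsilon$.

At time $(m+1)\tau$, both densities are replaced by their integrals over $\eta_{m+1}$. For $W$ this is (G2). The operation does not increase the $L^1$ distance, and the lemma follows by summation. ∎

### 3.4. Proof of Theorem 1.2

Put $\psi_z=\widetilde\Psi_T(\cdot,z)$. Integrating $W_T$ over all the remaining field momenta gives the Wigner function of $\psi_z$. So Lemma 3.4 yields, in the truncated model,
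$$\Big|\int\langle\psi_z,\operatorname{Op}(F_z)\psi_z\rangle\,dz-\mathbb E\,F\big(x(T),\dot x(T),z(T)\big)\Big|\le\delta\|F\|_\infty .$$
By Lemma 3.3, replacing $\psi_z$ with $\Psi_T(\cdot,z)$ costs at most $\frac43\delta\sup_z\|\operatorname{Op}(F_z)\|$. This proves (1.4) for the truncated model.

Now let $\mathfrak k$ be the subspace given in (i). Choose the projections $\Pi$ with $\operatorname{Ran}\Pi\supset\mathfrak k$, and regard $F$ as a function on $\mathbb R^{2d}\times\operatorname{Ran}\Pi$. The quantum side of (1.4) is the expectation of a bounded operator that does not depend on $\Pi$. By Lemma 2.1, both sides converge as $\Pi\to1$, and (1.4) follows.

If $F=F(x,z)$ takes values in $[-\frac12,\frac12]$, the right side of (1.4) is at most $2\delta$. By regularity of the two laws, this bound extends to $F=1_A-\frac12$. This completes (i).

For (ii), choose $\Pi$ with $\|\Psi_T-\Psi_T^\Pi\|\le\delta/3$, and put $\mathfrak k=\operatorname{Ran}\Pi$. Then $\mathcal B\Psi_T$ is within distance $\delta$ of $\widetilde\Psi_T\otimes\Omega$, where $\Omega$ is the vacuum of $\mathcal F(\mathfrak k^\perp)$. Apply
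$$\big\||\Phi\rangle\langle\Phi|-|\Phi'\rangle\langle\Phi'|\big\|_1\le(\|\Phi\|+\|\Phi'\|)\,\|\Phi-\Phi'\| \tag{3.2}$$
at each $z$, take the partial trace, and use the Cauchy–Schwarz inequality in $z$. This gives the stated estimate.

Passing from the slice at $r$ to the slice at $z$ is a further Gaussian conditioning, which can only reduce covariances. The bounds on the widths thus follow from Proposition 3.2. ∎

## 4. Measurement schemes and long time effects

### 4.1. The Born and collapse rules

*Proof of Corollary 1.4.* In the spectral representation of $\mathcal O$, the operator $\boldsymbol U$ acts on the fibre $\lambda$ as the propagator for $V_\lambda$. Let $\mathbb Q_\lambda$ be the corresponding quantum law of $(x,z)$.

Purify $\varrho$, and apply $\mathcal B$ to the modes in $\mathfrak k$. Call the resulting final vector $\Phi$. In this representation $\mathrm Z(A)$ is realised by the projection $1_A$, which commutes with $\mathrm O$. Moreover,
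$$\|1_A\mathrm O(\Delta)\Phi\|^2=\int_\Delta\mathbb Q_\lambda(A)\operatorname{tr}\big(\varrho\,d\mathrm O(\lambda)\big).$$
Theorem 1.2 gives $|\mathbb Q_\lambda(A)-\mathbb P_\lambda(A)|\le2\delta$, uniformly in $\lambda$. This proves the first assertion. It also gives
$$\sum_j\|1_{A_j}\Phi-\mathrm O(\Delta_j)\Phi\|^2=2-2\sum_j\|1_{A_j}\mathrm O(\Delta_j)\Phi\|^2\le2(p_{\rm err}+2\delta).$$
The reduced states on $\mathcal S$ of $1_{A_j}\Phi$ and $\mathrm O(\Delta_j)\Phi$ are $\mathfrak I(A_j)\varrho$ and $\mathrm O(\Delta_j)\varrho'\mathrm O(\Delta_j)$. Now (3.2) and the Cauchy–Schwarz inequality give (1.6).

On an eigenspace of $\mathcal O$, the operator $\boldsymbol U$ acts trivially on $\mathcal S$. This gives the last assertion. ∎

**Example.** Every observable can be measured in this way, with any $V$. Take $d=1$, $T\ge\tau$, $v_{1,1}\in\mathfrak k$, and $V_\lambda=V-\lambda x\,1_{[0,\tau]}(t)$. Let $x^0_\lambda$ solve (1.2) without noise, with data $(x_0,p_0)$.

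For $\lambda>\lambda'$, put $D=x^0_\lambda-x^0_{\lambda'}$. Integrating (1.2) twice and using $\tau^2(M_2+\kappa)\le1/36$ gives, on $[0,\tau]$, first $|D(s)|\le(\lambda-\lambda')s^2$ and then $D(s)\ge(\lambda-\lambda')s^2/4$. So $Y(\lambda)=\int\chi\,x^0_\lambda$ is an increasing bijection of $\mathbb R$ with Lipschitz inverse.

The same integration shows that $y_1(T)-Y(\lambda)=O(\sigma)$ in mean square. Hence the pointer $Y^{-1}(y_1)$ returns $\lambda$ with error $O(\sigma)$, uniformly in $\lambda$. In particular, $p_{\rm err}\to0$ as $\sigma\to0$ for any finite partition into intervals whose endpoints are not eigenvalues.

### 4.2. Permanence of the localisation

*Proof of Proposition 1.5.* Put $\hat x_s=0$ for $s<2\tau$. For $s\in I_j$ with $j\ge2$, define $\hat x_s$ by the Volterra equation
$$\hat x_s=(1+\vartheta)y_j-\vartheta y_{j-1}-\int G(s,u)\big(\nabla V(u,\hat x_u)+(K*\hat x)(u)\big)\,du,$$
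with $\vartheta$ and $G$ as in Lemma 3.1. Its solution is a Lipschitz function of $y_1,\dots,y_j$.

Fix a finite horizon $T'$, and apply $\mathcal B$ to the modes in $\mathfrak k_{T'}$, without truncating the other modes. Work in the Heisenberg picture. By the computation in Lemma 2.2(b), the operator $y_j$ is conserved after time $j\tau$. Its final value therefore commutes with the other final readings, and with $x(s)$ for $s\ge j\tau$. We evaluate $\hat x_s$ at these commuting operators.

The propagator preserves $D(S^{1/2})$. On this domain the Heisenberg equations for $x$, $p$ and the linear fields hold, since their commutators with the Hamiltonian are $S^{1/2}$-bounded. Applied to $\Psi_0$, they give
$$\ddot x(s)\Psi_0=\big(-\nabla V(s,x(s))-(K*x)(s)+\xi(s)\big)\Psi_0,\qquad y_j(j\tau)\Psi_0=y_j(0)\Psi_0+\int\chi_j(s)\,x(s)\Psi_0\,ds .$$
Here $\xi_a(s)$ is minus the field operator of $g_a(s)$ at time zero. Thus $\|\xi(s)\Psi_0\|\le\sqrt\varepsilon\|g\|$ and $\|y_j(0)\Psi_0\|\le\sqrt{d\varepsilon}\,\Lambda$.

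Put $E(s)=\|(x(s)-\hat x_s)\Psi_0\|$. Its square is the integral in the statement, so it does not depend on $T'$. It is locally bounded. Because $x(u)$ and $\hat x_u$ commute,
$$\big\|\big(\nabla V(u,x(u))-\nabla V(u,\hat x_u)\big)\Psi_0\big\|\le M_2E(u).$$
Apply Lemma 3.1 to $x(s)\Psi_0$, and subtract the equation for $\hat x_s\Psi_0$. For $s\ge2\tau$ we obtain
$$E(s)\le\tfrac12\sigma+15\tau^2\sup_{\max(0,s-3\tau)\le u\le s}\big(M_2E(u)+(\|K\|*E)(u)\big).$$
Since $15\tau^2(M_2+\kappa)\le\frac12$, the function $E$ is bounded on $\mathbb R_+$. Since $K$ is integrable, $\limsup\|K\|*E\le\kappa\limsup E$. Hence $\limsup E\le\frac12\sigma+\frac12\limsup E$, which is the claim. ∎

## 5. Optimality of the threshold

*Proof of Theorem 1.3.* Following [HRR3], we stretch the wave packet, let a cubic term act, and undo the stretching. Put $t_1=\frac16|\ln\varepsilon|$ and $w(x)=\sin x-x$. Define
$$V(t,x)=\begin{cases}-x^2/2+w(x),&0\le t<t_1,\\ x^2/2,&t_1\le t<t_1+\pi/2,\\ -x^2/2,&t_1+\pi/2\le t\le T.\end{cases}$$
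Let $X=(x+p)/\sqrt{2\varepsilon}$ and $P=(p-x)/\sqrt{2\varepsilon}$, so that $[X,P]=i$. We take $F=e^{iX}$.

Consider first the quadratic flow obtained by omitting $w$ and the field. The inverted oscillator maps $(X,P)$ to $(e^tX,e^{-t}P)$, and the quarter rotation maps $(X,P)$ to $(P,-X)$. Hence $X(T)=P$. Along this flow, $x(t)=\sqrt\varepsilon\,(a_tX+b_tP)$, where
$$a_t=e^t/\sqrt2,\quad b_t=-e^{-t}/\sqrt2\quad(t\le t_1),\qquad\int_0^T(|a_t|+|b_t|)\,dt\le C\varepsilon^{-1/6}.$$
Put
$$c_t=\frac{\sqrt\varepsilon}6\int_0^{\min(t,t_1)}a_s^3\,ds,\qquad\text{so that}\qquad c_T\to c=\frac1{36\sqrt2}.$$
We pass to the interaction representation of this flow. There the observable $F$ at time $T$ becomes $e^{iP}$.

*The quantum limit.* The generator, divided by $\varepsilon$, is
$$\varepsilon^{-1}w(x(t))1_{t<t_1}+\varepsilon^{-1}\mathfrak g\,x(t)\phi(g(t)).$$
Compare the solution with $e^{ic_tX^3}\psi_0\otimes\Omega$. In the $X$ representation, $\psi_0=\pi^{-1/4}e^{-X^2/2}$, and $e^{ic_tX^3}\psi_0$ is bounded in Schwartz space.

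Use $w(x)=-x^3/6+O(|x|^5)$ in Duhamel's formula. The cubic terms containing $P$ contribute $O(\varepsilon^{1/3})$, the quintic remainder contributes $O(\varepsilon^{2/3})$, and the field contributes $O(\mathfrak g\varepsilon^{-1/6})$. All three tend to zero. The quantum expectation therefore tends to
$$\pi^{-1/2}\int e^{ic(3X^2+1/4)}e^{-X^2-1/4}\,dX=e^{ic/4}\,e^{-1/4}(1-3ic)^{-1/2}.$$

*The classical limit.* In the same representation,
$$\dot X=-\varepsilon^{-1/2}b_t\,\mathsf f,\qquad\dot P=\varepsilon^{-1/2}a_t\,\mathsf f,\qquad\mathsf f=(1-\cos x)1_{t<t_1}-K*x+\xi .$$
The initial values $X_0,P_0$ are independent centred Gaussians of variance $1/2$.

Fix $\mathsf R$, and stop the solution when $|X|+|P|$ reaches $\mathsf R$. The integrated contribution of $\xi$ is $O(\mathfrak g\varepsilon^{-1/6})$ in expectation. Since $|K|\le\mathfrak g^2\|g\|^2$, that of the memory term is $O(\mathfrak g^2\varepsilon^{-1/3})$. The term $1-\cos x=x^2/2+O(x^4)$ contributes $3\dot c_tX^2$ to $\dot P$, and otherwise only terms with integral $O(\varepsilon^{1/3})$.

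Up to the stopping time we thus have, uniformly in time and in probability,
$$X=X_0+o(1),\qquad P=P_0+3c_tX_0^2+o(1).$$
On the event $|X_0|+|P_0|+3cX_0^2<\mathsf R-1$, the probability of stopping before $T$ therefore tends to zero. Letting $\mathsf R\to\infty$, the classical expectation tends to
$$\mathbb E\,e^{i(P_0+3cX_0^2)}=e^{-1/4}(1-3ic)^{-1/2}.$$
The two limits are nonzero, and differ by the factor $e^{ic/4}\ne1$. ∎
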